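\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title[The B{\l}ocki--Zwonek monotonicity conjecture]
{Minimal $L^2$ integrals and volumes of Green sublevel sets: the B{\l}ocki--Zwonek monotonicity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this article, we disprove, in every dimension $n\ge2$, the conjecture of B{\l}ocki and Zwonek that $e^{2nt}\lambda(\{G_\Omega<-t\})$ decreases in $t$, together with their pluricomplex isoperimetric inequality. The concavity of minimal $L^2$ integrals yields strongly convex counterexamples. We prove that the conjecture becomes true on convex domains when $2n$ is replaced by $n$, that this exponent is asymptotically optimal, and that no positive exponent works on pseudoconvex domains.
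\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain and let $w\in\Omega$. The pluricomplex Green function $G_\Omega(\cdot,w)$ is the largest negative plurisubharmonic function on $\Omega$ which is at most $\log|z-w|+O(1)$ near $w$. Write $\lambda$ for the Lebesgue measure. For $t\ge0$, put
$$\Omega_t:=\{G_\Omega(\cdot,w)<-t\},\qquad V(t):=\lambda(\Omega_t),\qquad s(t):=e^{2nt}V(t),$$
and consider the minimal $L^2$ integrals
$$M(t):=\inf\left\{\int_{\Omega_t}|F|^2d\lambda:F\in\mathcal O(\Omega_t)\ \&\ F(w)=1\right\}.$$
Then $M(t)\le V(t)$, and $1/M(0)$ is the Bergman kernel $K_\Omega(w)$.

The multiplier ideal of $2nG_\Omega(\cdot,w)$ at $w$ is the maximal ideal. Hence Guan's concavity theorem, and the description of its degenerate case, specialize as follows.

\begin{theorem}[\cite{Guan,GY,GMY}, see also \cite{BGY}]\label{thm:concave}
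The function $M(-\frac1{2n}\log r)$ is concave in $r\in(0,1]$. If it equals $rM(0)$ for all $r$, then there is $F\in\mathcal O(\Omega)$ with $F(w)=1$ such that $M(t)=\int_{\Omega_t}|F|^2d\lambda$ for all $t\ge0$.
\end{theorem}

Theorem \ref{thm:concave} contains B{\l}ocki's earlier estimate $K_\Omega(w)\ge1/s(t)$ (\cite{Bl14}, see also \cite{BL}). In \cite{BZ}, B{\l}ocki--Zwonek let $t\to+\infty$ and obtained the multidimensional Suita inequality $K_\Omega(w)\ge1/\lambda(I_\Omega(w))$, where
$$I_\Omega(w):=\Big\{X\in\C^n:\limsup_{\zeta\to0}\big(G_\Omega(w+\zeta X,w)-\log|\zeta|\big)<0\Big\}$$
is the Azukawa indicatrix. They conjectured that the estimate improves as $t$ grows. (Monotonicity is meant in the weak sense throughout.)

\begin{conjecture}[{\cite[Conjecture 1]{BZ}}]\label{conj}
The function $s(t)$ is decreasing on $[0,+\infty)$.
\end{conjecture}

For strongly pseudoconvex domains with smooth boundary, the infinitesimal form of Conjecture \ref{conj} is the \emph{pluricomplex isoperimetric inequality} proposed in \cite{BZ}:
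\begin{equation}\label{eq:iso}
P(\Omega,w):=\int_{\partial\Omega}\frac{d\sigma}{|\nabla G_\Omega(\cdot,w)|}\ \ge\ 2n\,\lambda(\Omega).
\end{equation}
Balls centered at $w$ give equality.

B{\l}ocki--Zwonek \cite{BZ} derived the case $n=1$ of Conjecture \ref{conj} from the classical isoperimetric inequality. {\AA}hag--Czy\.z \cite{AC} confirmed it for biholomorphic images of bounded balanced pseudoconvex domains, with the pole corresponding to the center. The stronger conjecture in \cite{BZ} that $\log V(t)$ is convex was disproved by Forn{\ae}ss (see \cite{ACL}). That counterexample is planar, so it leaves Conjecture \ref{conj} untouched. A third conjecture in \cite{BZ}, on equality in the Suita inequality for convex domains, is the subject of a recent preprint of Wang \cite{Wang}. To our knowledge, Conjecture \ref{conj} has remained open for every $n\ge2$, even for convex domains.

Our starting point is the work of Bao--Guan--Yuan \cite{BGY} on the degeneration of concavity to linearity. In their study of log-convexity on planar domains, they bound $V(t)$ from below by a concave minimal $L^2$ integral, and set this bound against the known monotonicity of $s(t)$ to force $s(t)$ to be constant. In this article, we apply their comparison to the monotonicity itself, and find that Conjecture \ref{conj} fails for all $n\ge2$. We then use two direct constructions to determine what remains of it on convex domains and on general pseudoconvex domains.

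\subsection{The reverse inequality on minimal domains}

Following Bergman and Maschler \cite{Ma}, we call $\Omega$ \emph{minimal with center $w$} if $K_\Omega(w)=1/\lambda(\Omega)$. On such domains the concavity points in the direction opposite to Conjecture \ref{conj}.

\begin{theorem}\label{thm:reverse}
Let $\Omega\subset\C^n$ be a bounded hyperconvex domain which is minimal with center $w$. Then $s(t)\ge s(0)$ for all $t\ge0$, and the following statements are equivalent:

$(1)$ $s(t_0)=s(0)$ for some $t_0>0$;

$(2)$ $M(t)=e^{-2nt}M(0)$ for all $t\ge0$;

$(3)$ $s(t)$ is constant;

$(4)$ $\lambda(I_\Omega(w))=\lambda(\Omega)$.

If $\Omega$ is also strongly pseudoconvex with smooth boundary, then $P(\Omega,w)\le2n\lambda(\Omega)$, with equality exactly when $(1)$--$(4)$ hold.
\end{theorem}

The strict case occurs among convex domains.

\begin{theorem}\label{thm:counter}
For every $n\ge2$, there are a bounded strongly convex domain $\Omega\subset\C^n$ with real analytic boundary and a point $w\in\Omega$ such that
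$$s(t)>s(0)\ \text{ for all }t>0,\qquad \lambda(I_\Omega(w))>\lambda(\Omega),\qquad P(\Omega,w)<2n\lambda(\Omega).$$
In particular, Conjecture \ref{conj} and inequality \eqref{eq:iso} are false.
\end{theorem}

\subsection{The optimal exponent for convex domains}

Let $\gamma_n$ be the supremum of all $\gamma$ such that $e^{\gamma t}V(t)$ is decreasing for every bounded convex domain in $\C^n$ and every pole. Conjecture \ref{conj} predicts $\gamma_n=2n$. The true value is asymptotically half of this.

\begin{theorem}\label{thm:convex}
On every bounded convex domain in $\C^n$, the function $e^{nt}V(t)$ is decreasing. Moreover, $n\le\gamma_n<2n$ for all $n\ge2$, and
$$\lim_{n\to+\infty}\frac{\gamma_n}{n}=1.$$
\end{theorem}

\begin{remark}
Differentiating at $t=0$, we get $P(\Omega,w)\ge n\lambda(\Omega)$ for smooth strongly convex domains. We do not determine the exact value of $\gamma_n$ for a fixed $n\ge2$.
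\end{remark}

\subsection{General pseudoconvex domains}

Without convexity, no positive constant can take the place of $2n$, even for balanced domains with the pole off the center.

\begin{theorem}\label{thm:zero}
Let $d>n\ge2$ be integers, let $f=z_1^d+\dots+z_n^d$, and let $w\neq0$ be a zero of $f$. The domains $\Omega^\varepsilon:=\{|f|^2+\varepsilon|z|^2<1\}$ are strongly pseudoconvex with real analytic boundary, and for every $t\ge0$,
$$\lim_{\varepsilon\to0+0}\frac{\lambda(\{G_{\Omega^\varepsilon}(\cdot,w)<-t\})}{\lambda(\Omega^\varepsilon)}=e^{-2nt/d},\qquad
\limsup_{\varepsilon\to0+0}\frac{P(\Omega^\varepsilon,w)}{\lambda(\Omega^\varepsilon)}\le\frac{2n}{d}.$$
\end{theorem}

In fact, up to an error of small measure, both the domain and its Green function can be prescribed at will.

\begin{theorem}\label{thm:universal}
Let $n\ge2$ and $w\in\C^n$. Let $E\subset\C^n$ be a bounded measurable set, and let $u:E\to(-\infty,0)$ be measurable. Then there are bounded strongly pseudoconvex domains $\Omega^{(i)}\ni w$ with real analytic boundary such that

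$(1)$ $\lambda(\Omega^{(i)}\setminus E)+\lambda(E\setminus\Omega^{(i)})\to0$;

$(2)$ the functions $G_{\Omega^{(i)}}(\cdot,w)$, extended by $0$, converge to $u$ in measure on $E$.
\end{theorem}

\begin{corollary}\label{cor:profile}
Let $n\ge2$. Every continuous decreasing function $W$ on $[0,+\infty)$ with $W(0)>0$ and $\lim_{t\to+\infty}W(t)=0$ is a uniform limit of the functions $V(t)$ of smoothly bounded strongly pseudoconvex domains in $\C^n$.
\end{corollary}

\section{Preparations}

This section collects the known results that we use and proves three lemmas. We write $\D_r:=\{\zeta\in\C:|\zeta|<r\}$ and $\D:=\D_1$.

\subsection{Some results on Green functions}

By a \emph{$T$-disc from $w$ to $z$} we mean a holomorphic map $\varphi:\D_{e^T}\to\Omega$, where $T>0$, with $\varphi(0)=w$ and $\varphi(1)=z$. The maximum principle gives
\begin{equation}\label{eq:disc}
G_\Omega(\varphi(\zeta),w)\le\log|\zeta|-T.
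\end{equation}

\begin{lemma}[\cite{Le}, see also \cite{JP}]\label{l:lempert}
Let $\Omega$ be a bounded convex domain. Then $z\in\Omega_t$ if and only if there is a $T$-disc from $w$ to $z$ for some $T>t$. The indicatrix $I_\Omega(w)$ is convex, and its closure is $\{\varphi'(0):\varphi\in\mathcal O(\D,\Omega),\ \varphi(0)=w\}$.
\end{lemma}

\begin{lemma}[\cite{BZ}]\label{l:BZ}
$(1)$ If $\Omega$ is bounded and hyperconvex, then $s(t)\to\lambda(I_\Omega(w))$ as $t\to+\infty$.

$(2)$ Let $n\ge2$, $D_0=\{|z_1|+|z_2|^2+\dots+|z_n|^2<1\}$ and $w_b=(b,0,\dots,0)$ with $0<b<1$. Then, with $a=n+1$,
$$K_{D_0}(w_b)\,\lambda(I_{D_0}(w_b))=1+(1-b)^a\,\frac{(1+b)^a-(1-b)^a-2ab}{2ab(1+b)^a}>1.$$
\end{lemma}

\begin{lemma}[see \cite{Bl00}]\label{l:regular}
If $\Omega$ is strongly pseudoconvex with smooth boundary, then $G_\Omega(\cdot,w)$ is of class $C^1$ on $\overline\Omega\setminus\{w\}$ and vanishes on $\partial\Omega$.
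\end{lemma}

In the situation of Lemma \ref{l:regular}, Hopf's lemma gives $\nabla G_\Omega\neq0$ on $\partial\Omega$. Thus $\Omega\setminus\Omega_t$ is a collar of normal width $t/|\nabla G_\Omega|+o(t)$, uniformly on $\partial\Omega$, and
\begin{equation}\label{eq:derivative}
V(t)=V(0)-tP(\Omega,w)+o(t)\qquad(t\to0+0).
\end{equation}

\subsection{Some lemmas on convex domains}

We need the following consequence of Borell's lemma.

\begin{lemma}[see {\cite[Appendix III]{MS}}]\label{l:borell}
There is an absolute constant $C_0$ such that, for every bounded convex domain $\Omega$ in a Euclidean space and every seminorm $Q$,
$$\frac1{\lambda(\Omega)}\int_\Omega Q^4d\lambda\le C_0\left(\frac1{\lambda(\Omega)}\int_\Omega Q^2d\lambda\right)^2.$$
\end{lemma}

Fix $\rho\in(0,1)$, and put
\begin{equation}\label{eq:H}
h(\zeta):=\frac{(1+\rho)\zeta}{1+\rho\zeta},\qquad g:=h^{-1},\qquad H:=h(\D),\qquad H_t:=h(\D_{e^{-t}}).
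\end{equation}
Then $H$ is the disc with diameter $(-B,1)$, where $B:=\frac{1+\rho}{1-\rho}$. In particular,
$$\D\subset H\subset\D_B\cap\{\re\zeta<1\}.$$
The next lemma constructs discs in certain linear sections of a product of copies of $H$.

\begin{lemma}\label{l:polyhedron}
There are an integer $m\ge1$ and a number $\varepsilon_0>0$, depending only on $\rho$, with the following property. Let $\{\ell_\alpha\}$ be a finite family of complex linear forms on $\C^N$ such that $\Omega:=\bigcap_\alpha\ell_\alpha^{-1}(H)$ is bounded. Assume that for every set $A$ of at most $m+1$ indices there is a linear map $L_A:\C^A\to\C^N$ with
\begin{equation}\label{eq:LA}
\ell_\alpha(L_A\xi)=\xi_\alpha\quad(\alpha\in A),\qquad|\ell_\beta(L_A\xi)|\le\varepsilon_0\max_{\alpha\in A}|\xi_\alpha|\quad(\beta\notin A).
\end{equation}
Put $\Omega(t):=\bigcap_\alpha\ell_\alpha^{-1}(H_t)$. Then, as $t\to0+0$, there is a $t$-disc in $\Omega$ from $0$ to $z$ for all $z\in\Omega(t)$ outside a set of measure $o(t)$.
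\end{lemma}

\begin{proof}
Choose $m$ so large that
$$|2^{1/m}e^{i\theta}-1|\le\frac1{2B}\qquad\text{for }|\theta|\le\frac{\pi}{2m}.$$
Let $t>0$ be so small that $e^{2t}\le2$ and $\eta:=(1-e^{-2t})^{1/m}\le\frac12$. For $\zeta\in\D_{e^t}$, put
$$y:=1-e^{-2t}\zeta,\qquad q:=y^{1/m},\qquad\chi(\zeta):=\frac{1-q}{1-\eta},$$
using the principal branch; note that $\re y>0$. Then $\chi(0)=0$ and $\chi(1)=1$. From $1-e^{-t}<|y|<2$ we get $1-e^{-2t}\le2|y|$, $\eta\le2|q|$ and $|y|\le2|q|$. Therefore
\begin{equation}\label{eq:q}
|\zeta-1|=e^{2t}|y-(1-e^{-2t})|\le12|q|,\qquad|\chi(\zeta)-1|=\frac{|\eta-q|}{1-\eta}\le6|q|.
\end{equation}

We claim that
\begin{equation}\label{eq:room}
(1-q)b+c\in H\qquad\text{whenever }b\in H\text{ and }|c|\le|q|/4.
\end{equation}
Indeed, $x:=2^{-1/m}|q|$ lies in $(0,1)$, and $|x-q|\le x/(2B)$ by the choice of $m$. So $b':=((x-q)b+c)/x$ lies in $\D\subset H$, and $(1-q)b+c=(1-x)b+xb'$ lies in $H$ by convexity.

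For $z\in\Omega(t)$, let $A:=\{\alpha:\ell_\alpha(z)\notin(1-\eta)H\}$. By \eqref{eq:LA}, any $m+1$ of the forms are linearly independent. The set $H\setminus(1-\eta)H$ has area $O(\eta)$ and $\Omega$ is bounded. Hence the points $z$ with $\#A>m$ form a set of measure $O(\eta^{m+1})=O(t^{1+1/m})$.

Now suppose that $\#A\le m$. Define
$$\xi_\alpha(\zeta):=h\big(\zeta\,g(\ell_\alpha(z))\big)-\chi(\zeta)\ell_\alpha(z)\quad(\alpha\in A),\qquad\varphi(\zeta):=\chi(\zeta)z+L_A\xi(\zeta),$$
omitting the last term if $A=\emptyset$. These maps are holomorphic on $\D_{e^t}$ because $|g(\ell_\alpha(z))|<e^{-t}$. As $\xi(0)=\xi(1)=0$, we have $\varphi(0)=0$ and $\varphi(1)=z$. By \eqref{eq:q},
$$|\xi_\alpha(\zeta)|\le C_\rho|q|,\qquad C_\rho:=12\sup_\D|h'|+6B.$$
Take $\varepsilon_0:=1/(4C_\rho)$. For $\alpha\in A$, we have $\ell_\alpha(\varphi(\zeta))=h(\zeta g(\ell_\alpha(z)))\in H$. For $\beta\notin A$, we have
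$$\ell_\beta(\varphi(\zeta))=(1-q)\frac{\ell_\beta(z)}{1-\eta}+\ell_\beta(L_A\xi(\zeta)),$$
which lies in $H$ by \eqref{eq:LA} and \eqref{eq:room}. So $\varphi$ takes values in $\Omega$.
\end{proof}

\subsection{Some lemmas on sublevel sets of polynomials}

\begin{lemma}\label{l:tube}
Let $n\ge2$, $R>0$ and $f=p+\sum_{j=1}^n(z_j/R)^d$, where $p$ is a polynomial of degree less than $d$. Assume that $f(0)=f(w)=0$ and $df(w)\neq0$. For small $\varepsilon>0$, let $\Omega^\varepsilon$ be the component of $\{|f|^2+\varepsilon|z|^2<1\}$ containing $w$.

As $\varepsilon$ decreases to $0$, the domains $\Omega^\varepsilon$ increase to $X:=\{|f|<1\}$, and $G_{\Omega^\varepsilon}(\cdot,w)$ decreases to $\log|f|$. For almost every $\varepsilon$, the domain $\Omega^\varepsilon$ is strongly pseudoconvex with real analytic boundary.
\end{lemma}

\begin{proof}
The last assertion follows from Sard's theorem applied to $(1-|f|^2)/|z|^2$ on $\C^n\setminus\{0\}$.

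Let $S$ be the finite set of critical values of $f$, and let $c\notin S$. The leading form of $f$ has no critical point off the origin, so the projective closure of $Y_c:=\{f=c\}$ is a smooth hypersurface of positive dimension. Hence $Y_c$ is a connected manifold. As $f$ is an open map, the dense subset $f^{-1}(\D\setminus S)$ of $X$ is connected. Thus $X$ is connected, and the domains $\Omega^\varepsilon$ exhaust it.

The Green functions decrease to a negative plurisubharmonic function $v$ on $X$. It satisfies $v\ge\log|f|$, and $v\le\log|z-w|+O(1)$ near $w$.

We show that $v$ is constant on $Y_c$ for $c\in\D\setminus S'$, where $S':=S\cup\{0\}$. Forgetting $z_n$ makes $Y_c$ a finite branched covering of $\C^{n-1}$. Off the branch locus, the maximum of $v$ over the fibers is a negative plurisubharmonic function. It extends to $\C^{n-1}$, so it is constant. Hence $v$ attains its maximum on the unbranched part of $Y_c$, which is connected and of full measure. It follows that $v$ is constant on $Y_c$.

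Using local sections of $f$, we can now write $v=\tilde v\circ f$ over $\D\setminus S'$, with $\tilde v$ negative and subharmonic. A section through $w$ shows that $\tilde v(c)\le\log|c|+O(1)$ near $0$. So $\tilde v(c)-\log|c|$ extends subharmonically to $\D$, and it is nonpositive by the maximum principle. Thus $v=\log|f|$ almost everywhere, and hence everywhere.
\end{proof}

\begin{lemma}\label{l:tentacle}
Fix a polynomial $p$ on $\C^n$ and $R>0$, and put $f_d:=p+\sum_{j=1}^n(z_j/R)^d$. Then $\lambda(\{|f_d|<1\}\setminus\D_R^n)=O(1/d)$ as $d\to+\infty$.
\end{lemma}

\begin{proof}
By scaling, assume that $R=1$. For $z'=(z_2,\dots,z_n)$, put $m(z'):=\max\{1,|z_2|,\dots,|z_n|\}$. After permuting the coordinates, it suffices to treat the region $\{|z_1|\ge m(z')\}$. For all large $d$, we have there
$$|\partial f_d/\partial z_1|\ge\tfrac d2|z_1|^{d-1}\ge\tfrac d2m(z')^{d-1}.$$
For fixed $z'$, the polynomial $f_d(\cdot,z')$ has degree $d$, so the integral of $|\partial f_d/\partial z_1|^2$ over $\{z_1:|f_d|<1\}$ equals $\pi d$. Hence the slice of $\{|f_d|<1\}$ in our region has area at most $\frac{4\pi}{d}m(z')^{2-2d}$. For $d>n$ this is at most $\frac{4\pi}dm(z')^{-2n}$, and $m(z')^{-2n}$ is integrable on $\C^{n-1}$.
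\end{proof}

\section{Proofs of Theorem \ref{thm:reverse} and Theorem \ref{thm:counter}}

We first compare $V$ with $M$, and then construct a convex minimal domain on which the concavity does not degenerate.

\begin{proof}[Proof of Theorem \ref{thm:reverse}]
Write $r=e^{-2nt}$ and $\widetilde M(r):=M(t)$. By Theorem \ref{thm:concave}, $\widetilde M$ is nonnegative and concave on $(0,1]$, so $\widetilde M(r)/r=e^{2nt}M(t)$ is increasing in $t$. Minimality means that $M(0)=V(0)$. Therefore
\begin{equation}\label{eq:sandwich}
s(t)\ge e^{2nt}M(t)\ge M(0)=s(0).
\end{equation}

If $(1)$ holds, then by \eqref{eq:sandwich} the nonnegative concave function $\widetilde M(r)-r\widetilde M(1)$ vanishes at an interior point. So it vanishes identically, which is $(2)$.

If $(2)$ holds, Theorem \ref{thm:concave} gives a single function $F$ which is extremal on every $\Omega_t$. The extremal function on $\Omega$ is unique, and the constant $1$ is extremal by minimality. Thus $F\equiv1$ and $V=M$, which gives $(3)$.

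Statement $(3)$ implies $(1)$, and it implies $(4)$ by Lemma \ref{l:BZ}. If $(4)$ holds, then by \eqref{eq:sandwich} and Lemma \ref{l:BZ} the increasing function $e^{2nt}M(t)$ has limit $M(0)$, and $(2)$ follows.

Finally, let $\Omega$ be strongly pseudoconvex with smooth boundary. Using \eqref{eq:derivative}, $M\le V$ and the concavity, we obtain
$$\frac{P(\Omega,w)}{2n}=\lim_{t\to0+0}\frac{V(0)-V(t)}{1-e^{-2nt}}\le\widetilde M'_-(1)\le\widetilde M(1)=\lambda(\Omega),$$
where $\widetilde M'_-$ is the left derivative. If equality holds, then $r\widetilde M(1)$ is the tangent line of $\widetilde M$ at $1$. So $\widetilde M(r)\le r\widetilde M(1)$, and $(2)$ holds by \eqref{eq:sandwich}. Conversely, $(3)$ and \eqref{eq:derivative} give equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Write $z=(z_1,z')$. For $0<\varepsilon\le\frac14$, put
$$q:=\sqrt{|z_1|^2+\varepsilon^2},\qquad\varrho:=q+|z'|^2-1,\qquad D_\varepsilon:=\{\varrho<0\}.$$
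These are convex complete Reinhardt domains with real analytic boundary, contained in the unit ball. As $\varepsilon\to0$, they increase to the domain $D_0$ of Lemma \ref{l:BZ}.

\emph{Step 1: uniform convexity.} On $\partial D_\varepsilon$ we have $q\le1$ and $|\nabla\varrho|\le3$. A real tangent vector $\xi=(\xi_1,\xi')$ satisfies $|dq(\xi_1)|\le|\xi_1|$ and $|dq(\xi_1)|\le2|\xi'|$. Hence the real Hessian satisfies
\begin{equation}\label{eq:hess}
\Hess\varrho(\xi)=\frac{|\xi_1|^2-dq(\xi_1)^2}{q}+2|\xi'|^2\ge\frac{|\xi_1|^2-dq(\xi_1)^2}{4}+2|\xi'|^2\ge\frac{|\xi|^2}4.
\end{equation}

\emph{Step 2: a minimal image.} Let $c_j:=(\int_{D_\varepsilon}|z_1|^{2j}d\lambda)^{-1}$. The monomials form an orthogonal basis of the Bergman space of $D_\varepsilon$. So the function of least norm with value $1$ at $w_b$ is
$$F(z_1)=\frac{\sum_{j\ge0}c_jb^jz_1^j}{\sum_{j\ge0}c_jb^{2j}}.$$
We have $c_0\ge1/\lambda(D_0)$. Since $D_\varepsilon\supset\{\frac14<|z_1|<\frac12,\ |z'|<\frac12\}$, we also have $c_j\le C\cdot16^j$ with $C$ independent of $\varepsilon$. Therefore $F\to1$ on $\D_2$ as $b\to0$, uniformly in $z_1$ and $\varepsilon$. Put
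$$\Phi(z):=\Big(\int_0^{z_1}F(\zeta)d\zeta,\ z'\Big).$$
Fix $b>0$ so small that, for all $\varepsilon$, we have $|F-1|<\frac12$ on $\D_2$ and $|F'/F|\le\frac1{24}$ on $\overline\D$. Then $\Phi$ is injective on $\D_2\times\C^{n-1}$. For $\xi\ne0$ tangent to $\partial D_\varepsilon$, inequality \eqref{eq:hess} gives
$$\Hess(\varrho\circ\Phi^{-1})(\Phi'\xi)=\Hess\varrho(\xi)-d\varrho\big((\Phi')^{-1}\Phi''(\xi,\xi)\big)\ge\Big(\frac14-\frac3{24}\Big)|\xi|^2>0.$$
So $\Omega:=\Phi(D_\varepsilon)$ is strongly convex with real analytic boundary.

Put $w:=\Phi(w_b)$. The Jacobian of $\Phi$ is $F$, and $\Phi'(w_b)$ is the identity. Hence
$$\lambda(\Omega)=\int_{D_\varepsilon}|F|^2d\lambda=\frac1{K_{D_\varepsilon}(w_b)}=\frac1{K_\Omega(w)},\qquad I_\Omega(w)=I_{D_\varepsilon}(w_b).$$
In particular, $\Omega$ is minimal with center $w$.

\emph{Step 3: strictness.} If $\varphi\in\mathcal O(\D,D_0)$ and $0<c<1$, then $\varphi(\D_c)\subset D_\varepsilon$ for small $\varepsilon$. By Lemma \ref{l:lempert}, it follows that $\lambda(I_{D_\varepsilon}(w_b))\to\lambda(I_{D_0}(w_b))$ as $\varepsilon\to0$. Since $K_{D_\varepsilon}\ge K_{D_0}$, Lemma \ref{l:BZ} gives
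$$\frac{\lambda(I_\Omega(w))}{\lambda(\Omega)}=K_{D_\varepsilon}(w_b)\lambda(I_{D_\varepsilon}(w_b))>1$$
for small $\varepsilon$. Thus statement $(4)$ of Theorem \ref{thm:reverse} fails, and that theorem yields the other two strict inequalities.
\end{proof}

\section{Proof of Theorem \ref{thm:convex}}

The lower bound for $\gamma_n$ comes from Harnack's inequality, whose extremal case is a half-plane. For the upper bound, we construct convex domains which resemble a polydisc at most boundary points, but in which each face is reached from the origin by a very large disc.

\begin{proof}[Proof of Theorem \ref{thm:convex}]
The proof has four steps.

\emph{Step 1: the bounds $n\le\gamma_n<2n$.} Let $\Omega$ be bounded and convex, and assume that $w=0$. Convex combinations of discs show, by Lemma \ref{l:lempert}, that each $\Omega_t$ is convex.

Let $\tau>0$ and $z\in\Omega_{t+\tau}$. Take a $T$-disc $\varphi$ from $0$ to $z$ with $T>t+\tau$. By \eqref{eq:disc}, $\varphi(\D_{e^\tau})\subset\Omega_t$. If $L$ is a real linear form with $L<1$ on $\Omega_t$, Harnack's inequality for $1-L\circ\varphi$ on $\D_{e^\tau}$ gives
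$$L(z)\le1-\frac{e^\tau-1}{e^\tau+1}=\frac2{1+e^\tau}<e^{-\tau/2}.$$
Hence $\Omega_{t+\tau}\subset e^{-\tau/2}\Omega_t$, and $V(t+\tau)\le e^{-n\tau}V(t)$. This proves the first assertion and $\gamma_n\ge n$.

The domain of Theorem \ref{thm:counter} gives $\gamma_n\le\log(V(0)/V(1))<2n$ for $n\ge2$.

\emph{Step 2: the domains.} Fix $\rho\in(0,1)$ and an integer $k\ge3$, and use the notation \eqref{eq:H}. Let $N$ be a large integer with $N\equiv1\pmod{k!}$. Index the coordinates of $\C^N$ by $\mathbb Z/N\mathbb Z$. For $\alpha=(j,a)$ with $j\in\mathbb Z/N\mathbb Z$ and $1\le a\le k$, define $u_\alpha\in\C^N$ by
$$(u_\alpha)_x:=N^{-1/2}e^{2\pi ia(x-j)^2/N}.$$
These quadratic phase vectors are classical (see \cite{Al}). The number $N$ is coprime to $1,2,\dots,k$. Hence for each $a$ the vectors $u_{(j,a)}$ form an orthonormal basis, and for $a\neq a'$ the inner product $\langle u_{(j,a)},u_{(j',a')}\rangle$ is a normalized Gauss sum of modulus $N^{-1/2}$. Put
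$$\delta:=N^{-1/3},\qquad\ell_\alpha(z):=e^{2\pi ia/k}z_j+\delta\langle z,u_\alpha\rangle,\qquad\Omega:=\bigcap_\alpha\ell_\alpha^{-1}(H).$$
Then $\Omega$ is a convex domain containing $0$.

Let $Q_j(z):=\max_a|\langle z,u_{(j,a)}\rangle|$ and $Q:=\max_jQ_j$. Since $\re\ell_{(j,a)}\le1$ on $\overline\Omega$ for every $a$, we have
\begin{equation}\label{eq:zj}
\cos(\pi/k)|z_j|\le1+\delta Q_j(z)\qquad(z\in\overline\Omega).
\end{equation}
As $\sum_jQ_j(z)^2\le k|z|^2$, this yields $\frac12|z|\le\sqrt N+\delta\sqrt k|z|$. So $|z|\le4\sqrt N$ on $\Omega$ for large $N$.

Next we verify \eqref{eq:LA}. The matrix $(\ell_\beta(u_\alpha/\delta))_{\beta,\alpha}$ has the form $\mathrm{Id}+J$, where each entry of $J$ has modulus at most $2N^{-1/6}$. Let $\#A\le m+1$, and let $J_A$ be the $A\times A$ block of $J$. For large $N$, the matrix $\mathrm{Id}+J_A$ has an inverse of norm at most $2$ with respect to the maximum norm. The map
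$$L_A\xi:=\sum_{\alpha\in A}\big((\mathrm{Id}+J_A)^{-1}\xi\big)_\alpha\frac{u_\alpha}\delta$$
then satisfies \eqref{eq:LA} with $4(m+1)N^{-1/6}$ in place of $\varepsilon_0$. So Lemma \ref{l:polyhedron} applies for large $N$.

\emph{Step 3: the volume of $\Omega(t)$.} Let $\nu$ be the image of the normalized Lebesgue measure of $\Omega$ under the radial projection onto $\partial\Omega$.

The cyclic shift of coordinates preserves $\Omega$ and permutes the vectors $u_{(j,a)}$ cyclically in $j$. So the mean of $|\langle z,u_\alpha\rangle|^2$ over $\Omega$ equals the mean of $|z|^2/N$, which is at most $16$. By Lemma \ref{l:borell}, the mean of $Q^4$ over $\Omega$ is at most $256C_0kN$. By homogeneity,
\begin{equation}\label{eq:Q}
\int_{\partial\Omega}(\delta Q)^4d\nu\le\frac{N+2}{N}\cdot256C_0kN^{-1/3}\longrightarrow0\qquad(N\to+\infty).
\end{equation}

Let $\mu_t$ be the Minkowski functional of the disc $H_t=\{\log|g|<-t\}$. From $g(\xi)=\xi/(1+\rho-\rho\xi)$ we get $\xi g'(\xi)/g(\xi)=1+\rho g(\xi)$. Hence, uniformly in $\xi\in\partial H$,
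$$\mu_t(\xi)=1+t\kappa(\xi)+O(t^2),\qquad\kappa(\xi):=\frac1{\re(1+\rho g(\xi))}.$$
On $\partial H$ we have $|g|=1$, $|\xi|\ge1$ and $|1+\rho g|=(1+\rho)/|\xi|$. Thus
$$2\re(1+\rho g(\xi))=\frac{(1+\rho)^2}{|\xi|^2}+1-\rho^2\ge\frac{2(1+\rho)}{|\xi|^2},$$
that is, $\kappa(\xi)\le|\xi|^2/(1+\rho)$.

Any two of the forms $\ell_\alpha$ are linearly independent, so the cones $\{\mu_0\circ\ell_\alpha=\mu_0\circ\ell_\beta\}$, $\alpha\ne\beta$, have measure zero. Hence for $\nu$-almost every $z\in\partial\Omega$ there is exactly one $\alpha$ with $\ell_\alpha(z)\in\partial H$. Denote this value by $\xi(z)$. By \eqref{eq:zj},
$$|\xi(z)|\le\frac{1+2\delta Q(z)}{\cos(\pi/k)}.$$
The Minkowski functional of $\Omega(t)$ is $\max_\alpha\mu_t\circ\ell_\alpha$, which is $1+O(t)$ uniformly on $\partial\Omega$. For fixed $N$, dominated convergence gives
\begin{equation}\label{eq:volume}
\frac{\lambda(\Omega(t))}{\lambda(\Omega)}=\int_{\partial\Omega}\big(\max_\alpha\mu_t\circ\ell_\alpha\big)^{-2N}d\nu=1-2N\kappa_Nt+o(t),
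\end{equation}
where $\kappa_N:=\int_{\partial\Omega}\kappa(\xi(z))d\nu(z)$. The bounds on $\kappa$ and $|\xi(z)|$, together with \eqref{eq:Q}, show that
\begin{equation}\label{eq:kappa}
\limsup_{N\to+\infty}\kappa_N\le\frac1{(1+\rho)\cos^2(\pi/k)}.
\end{equation}

\emph{Step 4: conclusion.} For large $n$, take $N\equiv1\pmod{k!}$ with $n-k!<N\le n$, and let $D:=\Omega\times\D^{n-N}$. If $\varphi$ is a $t$-disc in $\Omega$ from $0$ to $z$ and $z''\in\D_{e^{-t}}^{n-N}$, then $(\varphi(\zeta),\zeta z'')$ is a $t$-disc in $D$. By Lemma \ref{l:polyhedron}, \eqref{eq:disc} and \eqref{eq:volume},
$$\frac{\lambda(\{G_D(\cdot,0)\le-t\})}{\lambda(D)}\ge1-\big(2N\kappa_N+2(n-N)\big)t+o(t).$$
If $e^{\gamma t}V(t)$ is decreasing for $D$, then the left-hand side is at most $e^{-\gamma t'}$ for every $t'\in(0,t)$, hence at most $e^{-\gamma t}$. Therefore $\gamma_n\le2N\kappa_N+2\cdot k!$, and \eqref{eq:kappa} gives
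$$\limsup_{n\to+\infty}\frac{\gamma_n}n\le\frac2{(1+\rho)\cos^2(\pi/k)}.$$
Letting $\rho\to1$ and $k\to+\infty$, and recalling that $\gamma_n\ge n$, we obtain $\gamma_n/n\to1$.
\end{proof}

\section{Proofs of Theorem \ref{thm:zero}, Theorem \ref{thm:universal} and Corollary \ref{cor:profile}}

All three results rest on Lemma \ref{l:tube}.

\begin{proof}[Proof of Theorem \ref{thm:zero}]
The function $|f|^2+\varepsilon|z|^2$ is strictly plurisubharmonic and has positive radial derivative off the origin. So $\Omega^\varepsilon$ is a balanced strongly pseudoconvex domain with real analytic boundary.

Let $\Sigma$ be the unit sphere, with surface measure $d\theta$, and let $R_\varepsilon(\theta)$ be the radial function of $\Omega^\varepsilon$. As $\varepsilon\to0$, it increases to the radial function $R_0(\theta)=|f(\theta)|^{-1/d}\ge1$ of $X=\{|f|<1\}$. Since $f$ is homogeneous and $df\neq0$ off the origin, $R_0^\beta$ is integrable on $\Sigma$ for every $\beta<2d$. As $d>n$, we get
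\begin{equation}\label{eq:integrable}
\lambda(X)=\frac1{2n}\int_\Sigma R_0^{2n}d\theta<+\infty,\qquad\int_\Sigma R_0^{2n}\log(2R_0)d\theta<+\infty.
\end{equation}

Write $G_\varepsilon:=G_{\Omega^\varepsilon}(\cdot,w)$. By Lemma \ref{l:tube}, the sets $\{G_\varepsilon<-t\}$ increase to $\{|f|<e^{-t}\}=e^{-t/d}X$. This proves the first limit.

For small $\varepsilon$, the domain $\Omega^\varepsilon$ contains $w$ and the closed ball $\{|z|\le\frac12\}$. Put
$$b_\varepsilon(\theta):=-\max_{|\zeta|=1/2}G_\varepsilon(\zeta\theta).$$
The functions $G_\varepsilon$ are negative and upper semicontinuous, and they decrease to $\log|f|$. Hence $b_\varepsilon$ is bounded below by a positive constant independent of $\theta$ and of small $\varepsilon$, and $b_\varepsilon(\theta)$ increases to $d\log(2R_0(\theta))$.

The maximum principle on the annulus $\frac12<|\zeta|<R_\varepsilon(\theta)$ gives
$$G_\varepsilon(\zeta\theta)\le\frac{b_\varepsilon(\theta)}{\log(2R_\varepsilon(\theta))}\log\frac{|\zeta|}{R_\varepsilon(\theta)}.$$
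Let $z=R_\varepsilon(\theta)\theta$, and let $\mathbf n$ be the outer unit normal at $z$. By Lemma \ref{l:regular} we may compare radial derivatives at $z$, which yields
$$|\nabla G_\varepsilon(z)|\,(z\cdot\mathbf n)\ge\frac{b_\varepsilon(\theta)}{\log(2R_\varepsilon(\theta))},$$
where the dot is the real inner product. Since $(z\cdot\mathbf n)d\sigma=R_\varepsilon^{2n}d\theta$, we conclude from \eqref{eq:integrable} and dominated convergence that
$$P(\Omega^\varepsilon,w)\le\int_\Sigma\frac{R_0^{2n}\log(2R_0)}{b_\varepsilon}d\theta\longrightarrow\frac1d\int_\Sigma R_0^{2n}d\theta=\frac{2n}d\lambda(X).$$
As $\lambda(\Omega^\varepsilon)\to\lambda(X)$, the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
After a translation, $w=0$. Choose $R$ with $E\subset\D_R^n$. Define $a:=e^u$ on $E$ and $a:=2$ on $\D_R^n\setminus E$.

By Runge's theorem, the characteristic function of a rectangle in $\C$ is almost everywhere a limit of holomorphic polynomials. Taking products and linear combinations, we see that every measurable function on $\D_R^n$ is a limit in measure of holomorphic polynomials. Choose polynomials $q_i\to a/z_1$ in measure. After adding small constants, we may assume that $q_i(0)\neq0$.

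By Lemma \ref{l:tentacle}, there are integers $d_i>\deg q_i+i$ such that
$$f_i:=z_1q_i+\sum_{j=1}^n(z_j/R)^{d_i},\qquad X_i:=\{|f_i|<1\}\qquad(i\ge1)$$
satisfy $\lambda(X_i\setminus\D_R^n)<1/i$. We have $f_i(0)=0$, $df_i(0)\neq0$, and $f_i\to a$ in measure on $\D_R^n$. Since $0<a<1$ on $E$ and $a=2$ elsewhere, it follows that
$$\lambda(X_i\setminus E)+\lambda(E\setminus X_i)\to0,$$
and that $\log|f_i|\to u$ in measure on $E$.

Each $X_i$ has finite volume. By Lemma \ref{l:tube}, there is a bounded strongly pseudoconvex domain $\Omega^{(i)}\subset X_i$ with real analytic boundary, containing $0$, such that $\lambda(X_i\setminus\Omega^{(i)})<1/i$ and
$$\big|G_{\Omega^{(i)}}(\cdot,0)-\log|f_i|\big|<1/i$$
on $\Omega^{(i)}$ outside a set of measure less than $1/i$. These domains satisfy $(1)$ and $(2)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:profile}]
Let $E$ be a ball of volume $W(0)$. As $\lambda$ has no atoms, there is a measurable function $u:E\to(-\infty,0)$ with $\lambda(\{u<-t\})=W(t)$ for all $t\ge0$. Its level sets have measure zero because $W$ is continuous. Hence the volume functions $V_i$ of the domains given by Theorem \ref{thm:universal} converge to $W$ pointwise. Each $V_i$ is nonnegative and decreasing, and $W$ is continuous with limit $0$, so the convergence is uniform.
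\end{proof}

\end{document}
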